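# Creep of space seen as an elastic medium – A sharp inequality between the dark acceleration of a galaxy and the braking of a moving mass – Consequences for the creep coefficient and for dark matter

Claude

*Autonomous unpublished manuscript*

**Summary**

Izabel has proposed that dark matter is a creep of space, described by $G\to G(1+\varphi)$ with $\varphi$ between 0.2 and 9. We let $\varphi(t,g)$ be an unknown nonlinear function of the loading time and of the load, and we test it independently of the mass discrepancy. A moving body leaves its creep behind it and is braked. We prove that the deceleration $A(M,v)$ of a point mass is at least the mean dark acceleration $\Gamma(R)$ that creep produces, at any radius, in a spherical galaxy of the same mass and speed. This holds for every positive spectrum of creep times and loads, and the constant 1 is optimal. We also obtain an exact sum rule and a direct bound on $\varphi$. With finite sizes and the Galactic field included, a creep that explains the dwarf galaxy Draco must brake a model halo star or globular cluster by more than 110 km/s per Gyr, however its creep times are distributed above about three days.

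**Introduction**

Galaxies and galaxy clusters show more gravitation than their visible mass produces. The usual explanations are dark matter and the modified dynamics (MOND) of Milgrom **[2]**. Izabel **[1]** suggests a third: space, like concrete, keeps deforming under a constant load. He estimates a creep coefficient of 0.2 to 9 from galaxies, 0.66 to 4 from the Bullet Cluster and 0.006 from GPS clocks.

The first two estimates restate the mass discrepancy, and none of the three contains a time. They cannot distinguish creep from another explanation, and **[1]** ends by asking for a study of the time dependence. Our starting point is that celestial bodies move. A given point of the medium is loaded only while a body passes, so each body performs a creep test of known duration.

The closest earlier works are the following.

- Hehl and Mashhoon **[3]** imitate dark matter with a linear nonlocal law. Blanchet **[4]** and Milgrom **[5]** write MOND as a polarization, and we borrow the field equation of **[5]**.
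- Yang et al. **[6]** show that a *linear* gravitational memory brakes a body moving in a preferred frame. The braking mechanism is therefore known. A linear law, however, cannot give the MOND relation.
- Milgrom **[7]** and Mistele **[8]** constrain MOND models through Cherenkov losses. Mistele's bound uses stars. It applies to particular Lagrangians with a slow wave, and it leaves out the nonlinear region around the star.

Here the law is fully nonlinear, no wave is needed, and no creep curve or interpolating function is chosen. To our knowledge, the sum rule and the inequalities between dark acceleration and braking (Theorems 1 to 3) are new.

## 2. Method

The argument has six steps.

1) Write a hereditary creep law for space and check it against the second law.
2) Compute the braking of a point mass.
3) Compare this braking with the dark acceleration of a galaxy.
4) Include an external field and the size of the bodies.
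5) Combine three bodies so as to cover all creep times, and apply the result to Draco.
6) Return to the load-independent coefficient used for the Bullet Cluster and GPS.

## 3. Reminder of hereditary creep and its transposition to space

### 3.1 Expression of the creep law

We work in a weak field and at low speeds. The strains in **[1]** are half the metric perturbation, so they are very small. We therefore assume that the medium is a solid at rest in one inertial frame and does not flow with the bodies. Speeds refer to this frame.

The load is the Newtonian field $\mathbf g$ of the visible matter, with modulus $g$ and direction $\hat{\mathbf g}$. A constant load applied for a time $t$ gives the response $\varphi(t,g)\,\mathbf g$. The instantaneous part $\varphi(0,g)$ is elastic, and we leave it arbitrary. The creep rate is $c(t,g)=g\,\partial_t\varphi(t,g)$.

For a varying load we use the single-integral law of nonlinear viscoelasticity **[9]**. The delayed response is

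$$\mathbf P(\mathbf x,t)=\int_0^\infty c\big(s,g(\mathbf x,t-s)\big)\,\hat{\mathbf g}(\mathbf x,t-s)\,ds. \tag{1}$$

As in **[5]**, it creates an additional field $\boldsymbol\gamma$, its curl-free part:

$$\nabla\cdot\boldsymbol\gamma=\nabla\cdot\mathbf P,\qquad \nabla\times\boldsymbol\gamma=0. \tag{2}$$

The elastic part acts in the same way. For a spherical mass at rest the total field is $(1+\varphi)\mathbf g$, as in **[1]**.

We define the dark acceleration due to creep as the mean inward component of $\boldsymbol\gamma$ on a sphere of radius $R$. By Gauss's theorem,

$$\Gamma(R)=-\big\langle\mathbf n\cdot\mathbf P(R\mathbf n)\big\rangle, \tag{3}$$

where the average is over unit vectors $\mathbf n$. The apparent dark mass inside the sphere is $R^2\Gamma/G$.

We use three nested hypotheses.

- **(H0)** The rate $c$ is nonnegative.
- **(H1)** In addition, $c$ is nonincreasing in time and nondecreasing in the load.
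- **(H2)** The law has a positive spectrum. That is, for some positive measure $m$ on times $\tau>0$ and load thresholds $\theta>0$,

$$c(t,g)=\int\frac1\tau\,\mathbf 1_{t<\tau}\,\mathbf 1_{g>\theta}\;dm(\tau,\theta). \tag{4}$$

We call each pair $(\tau,\theta)$ an element.

Class (H2) contains every product $g\varphi=J(t)p(g)$ in which $J$ is nondecreasing and concave with $J'\to0$, and $p$ is continuous and nondecreasing with $p(0)=0$. To see this, take $dm=-\tau\,dJ'(\tau)\,dp(\theta)$. Sums of such products also belong to it. It thus covers Kelvin chains, logarithmic creep and power-law primary creep.

The choice $p\propto g$ gives a coefficient independent of the load. The choice $p=\sqrt{g^2/4+a_0g}-g/2$, with $J(\infty)=1$ and $a_0=1.2\times10^{-10}$ m/s², gives MOND as the final state.

### 3.2 Compatibility with the second law

The interaction energy is $-(4\pi G)^{-1}\int\mathbf g\cdot\mathbf P\,d^3x$, so the medium receives the power $\mathbf g\cdot\dot{\mathbf P}/4\pi G$ per unit volume. For an element of unit weight, put

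$$F(t)=\frac\theta\tau\int_{t-\tau}^t\mathbf 1_{g(u)>\theta}\,du,\qquad \mathbf g'=\mathbf g(t-\tau).$$

Differentiation gives

$$\tau\,(\mathbf g\cdot\dot{\mathbf P}-\dot F)=(g-\theta)_+-(\mathbf g\cdot\hat{\mathbf g}'-\theta)\,\mathbf 1_{g'>\theta}\ \ge0. \tag{5}$$

Thus $F/4\pi G$ is a stored energy density, and every law (H2) has nonnegative dissipation under every load history.

For product laws, the second law requires monotonicity in the load. Let $J$ be bounded, concave, nondecreasing and not constant for $t>0$. Under the load $g_0+\varepsilon\sin\omega t$, the work $\oint g\,dP$ per cycle is

$$\pi\varepsilon^2\,p'(g_0)\int_0^\infty J'(s)\sin\omega s\,ds+o(\varepsilon^2).$$

The integral is nonnegative because $J'$ is nonincreasing, and it is not zero for all $\omega$. If $p'(g_0)<0$, a closed cycle would therefore extract work from space.

## 4. Expression of the braking of a point mass

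Let a body move uniformly with velocity $v\mathbf e$, where $v>0$, and measure $\mathbf x$ from its present centre. The load at $\mathbf x$ a time $s$ earlier was $\mathbf g(\mathbf x+vs\,\mathbf e)$.

For a spherical body, the integrand of (1) is a radial field about a former centre. It is a gradient, so $\boldsymbol\gamma=\mathbf P$. The elastic part exerts no net force, by symmetry. Evaluating $\boldsymbol\gamma$ at $\mathbf x=0$ gives the deceleration of a point mass:

$$A(M,v)=\int_0^\infty c\Big(s,\frac{GM}{v^2s^2}\Big)\,ds. \tag{6}$$

Write $t_M(g)=v^{-1}\sqrt{GM/g}$ for the time the mass takes to travel the distance at which its field equals $g$.

**Theorem 1.** *Under (H0),*

$$\int_0^M A(M',v)\,\frac{dM'}{M'}=\int_0^\infty\big[\varphi(t_M(g),g)-\varphi(0,g)\big]\,dg. \tag{7}$$

*Under (H1), for every load $g$,*

$$\varphi(t_M(g),g)-\varphi(0,g)\le\frac{A(M,v)}{g}. \tag{8}$$

*Proof.* Insert (6) in the left side of (7). At fixed $s$, put $g=GM'/v^2s^2$. Then $dM'/M'=dg/g$, and $M'<M$ means $s<t_M(g)$. The integrand is nonnegative, so we may integrate over $s$ first, which gives (7).

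For (8), keep only $s<t_M(g)$ in (6). The load there exceeds $g$, so the integrand is at least $c(s,g)$. ∎

As $M\to\infty$, the right side of (7) depends neither on the speed nor on the creep times. For example, let the initial state be Newtonian and the final state be the radial acceleration relation **[10]**, $\varphi=(e^{\sqrt{g/a_0}}-1)^{-1}$. Then

$$\int_0^\infty A\,\frac{dM}{M}=2a_0\int_0^\infty\frac{x\,dx}{e^x-1}=\frac{\pi^2}{3}\,a_0. \tag{9}$$

Changing the creep times moves the braking from one range of masses to another, but leaves this total unchanged.

## 5. Comparison of the braking with the dark acceleration of a galaxy

### 5.1 Expression of the inequality

Consider an isolated galaxy whose field is steady in its own frame and satisfies

$$g(\mathbf x)\le GM/|\mathbf x|^2. \tag{10}$$

Every spherical galaxy of mass at most $M$ satisfies (10), and so does a Kuzmin disc of mass $M$.

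**Theorem 2.** *Let the galaxy move uniformly at speed $v$. Under (H2), for every radius $R$,*

$$\boxed{\ \Gamma(R)\le A(M,v)\ } \tag{11}$$

*and the constant 1 cannot be lowered. Under (H1) alone, $\Gamma(R)\le\frac{\pi+2}{4}A(M,v)$.*

*Proof under (H2).* Both sides are linear in $m$, so it suffices to treat one element. Put $\ell=v\tau$ and $\psi(g)=\mathbf 1_{g>\theta}$. Then

$$\mathbf P(\mathbf x)=\frac1\ell\int_0^\ell\big[\psi(g)\hat{\mathbf g}\big](\mathbf x+\xi\mathbf e)\,d\xi. \tag{12}$$

We use only that $\psi$ is nonnegative and nondecreasing. The function $h(r)=\psi(GM/r^2)$ is then nonincreasing, and (6) reads $A=\ell^{-1}\int_0^\ell h\,dr$.

Let $z=\mathbf x\cdot\mathbf e$. Since $|\mathbf x+\xi\mathbf e|\ge|z+\xi|$, condition (10) gives

$$|\mathbf P(\mathbf x)|\le\frac1\ell\int_z^{z+\ell}h(|u|)\,du,\qquad|\mathbf P(-\mathbf x)|\le\frac1\ell\int_{z-\ell}^{z}h(|u|)\,du.$$

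Among intervals of length $2\ell$, the integral of $h(|u|)$ is largest on $[-\ell,\ell]$. Hence

$$\frac{|\mathbf P(\mathbf x)|+|\mathbf P(-\mathbf x)|}{2}\le\frac1\ell\int_0^\ell h\,dr. \tag{13}$$

Averaging over the sphere and using (3) gives (11).

*Optimality.* Take a point mass and one element, with $\ell<R$ and $R+\ell<\sqrt{GM/\theta}$. Then $A=1$. The angle between $\mathbf n$ and $R\mathbf n+\xi\mathbf e$ has sine at most $\ell/R$. So $\Gamma\ge\sqrt{1-\ell^2/R^2}$, which tends to 1 as $\ell/R\to0$.

*Proof under (H1).* The function $Q(\xi,r)=v^{-1}c(\xi/v,GM/r^2)$ is nonincreasing in both variables, and

$$A=\int_0^\infty Q(\xi,\xi)\,d\xi,\qquad\Gamma\le\int_0^\infty\big\langle Q(\xi,|R\mathbf n+\xi\mathbf e|)\big\rangle\,d\xi.$$

Write $Q=\int_0^\infty\mathbf 1_{Q>\lambda}\,d\lambda$. The level $\lambda$ contributes to $A$ the length $L$ of the interval on which $Q(\xi,\xi)>\lambda$. By monotonicity, $Q(\xi,r)>\lambda$ implies $\min(\xi,r)\le L$.

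The range $\xi\le L$ contributes at most $L$ to the bound on $\Gamma$. For $\xi>L$, the point $R\mathbf n$ must lie in the ball of radius $L$ centred at $-\xi\mathbf e$. Seen from the origin, this ball covers the fraction $\frac12(1-\sqrt{1-L^2/\xi^2})$ of all directions. The substitution $\xi=L/\sin\chi$ gives

$$\int_L^\infty\frac{1-\sqrt{1-L^2/\xi^2}}{2}\,d\xi=\frac L2\int_0^{\pi/2}\frac{\cos\chi}{1+\cos\chi}\,d\chi=\frac{\pi-2}{4}\,L.$$

The two ranges total at most $(\pi+2)L/4$. Integration over $\lambda$ ends the proof. ∎

### 5.2 Numerical application to creep over the age of the universe

The picture in **[1]** is a creep accumulated over cosmic time. Take $g\varphi=(1-e^{-t/T})p(g)$ with the MOND function of Section 3.1, which obeys $p\le\min(a_0,\sqrt{a_0g})$. Put $r_M=\sqrt{GM/a_0}$ and suppose $vT>r_M$. Splitting (6) at $vs=r_M$ and at $s=T$, we get

$$\Gamma(R)\le A\le a_0\,\frac{r_M}{vT}\Big(2+\ln\frac{vT}{r_M}\Big). \tag{14}$$

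For $M=10^{10}M_\odot$, $v=300$ km/s and $T=10$ Gyr, we have $r_M=3.4$ kpc and $vT=3.1$ Mpc. Thus $\Gamma\le0.01\,a_0$.

At $R=10$ kpc, MOND requires about $0.29\,a_0$. This slow creep supplies less than 4% of it, because the galaxy leaves before the medium has responded.

## 6. Integration of the external field and of the size of the bodies

From here to the end of Section 7 we assume (H2), with $c$ continuous in $g$.

### 6.1 External field

Let the body lie in a uniform, constant Newtonian field of modulus $g_e$. We subtract the constant background from $\mathbf P$. We then average $\Gamma$ and the deceleration over the direction $\mathbf n'$ of the external field, at fixed velocity. This is the relevant average for a spherical halo population with isotropic velocities. Similar angular averages are used in static MOND **[11]**.

**Lemma 1.** *After averaging, an element of threshold $\theta$ acts as in (12), where $g$ is the body's own field and $\psi$ is a nondecreasing function with values in $[0,1]$. Moreover*

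$$\psi(g)=1-\frac{g_e^2}{3g^2}\qquad\text{for }g\ge g_e+\theta. \tag{15}$$

*Proof.* The field $\boldsymbol\gamma$ is linear in $\mathbf P$, so it suffices to average $\mathbf P$. The response $\mathbf 1_{g>\theta}\,\hat{\mathbf g}$ is the gradient of $(g-\theta)_+$. Its average is therefore the gradient of

$$\big\langle(|\mathbf g+g_e\mathbf n'|-\theta)_+\big\rangle.$$

This function of $\mathbf g$ is convex, rotation invariant and 1-Lipschitz. Its gradient is thus $\psi(g)\hat{\mathbf g}$, with $\psi$ as stated.

Taking $u=|\mathbf g+g_e\mathbf n'|$ as integration variable, we find

$$\psi(g)=\frac1{4g^2g_e}\int_{|g-g_e|}^{g+g_e}(u^2+g^2-g_e^2)\,\mathbf 1_{u>\theta}\,du.$$

For $g\ge g_e+\theta$ the indicator equals 1, and integration gives (15). ∎

Inequality (13) therefore remains valid for the averaged response. Note also that

$$\psi(g)\ge\beta:=\tfrac{26}{27}\qquad\text{if }g\ge3g_e\text{ and }\theta\le2g_e. \tag{16}$$

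### 6.2 Finite size

Let the body be a homogeneous sphere of mass $M$ and radius $b$. Put $w(r)=\psi(g(r))$, so that $w=h$ for $r\ge b$. Let $f(r,\ell)$ be the fraction of its mass inside a ball of radius $r$ centred at a distance $\ell$ from its own centre.

**Lemma 2.** *An element of unit weight gives the deceleration*

$$\alpha=\frac1\ell\int_0^\infty w(r)\,B(r)\,dr,\qquad B(r)=f(r,0)-f(r,\ell)\ge0. \tag{17}$$

*For $\ell\ge2b$,*

$$\ell\alpha\ge\int_b^{\ell-b}h\,dr. \tag{18}$$

*The function $B$ vanishes outside $b-\ell<r<b+\ell$, is at most $r^3/b^3$, and satisfies*

$$\int_0^\infty B\,dr=\begin{cases}\dfrac{\ell^2}{2b}-\dfrac{\ell^4}{20b^3},&\ell\le b,\\[2mm] \ell+\dfrac{b^2}{5\ell}-\dfrac{3b}4,&\ell\ge b.\end{cases} \tag{19}$$

*Proof.* Let $W'=w$. Since $\boldsymbol\gamma=\mathbf P$, equation (12) gives

$$-\mathbf e\cdot\boldsymbol\gamma(\mathbf x)=\frac{W(|\mathbf x+\ell\mathbf e|)-W(|\mathbf x|)}{\ell}.$$

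Averaging over the mass gives (17). Two balls overlap most when they are concentric, so $B\ge0$.

For $b<r<\ell-b$ we have $B=1$, which gives (18). The support and the upper bound follow from $f(r,0)=\min(1,r^3/b^3)$.

Finally, $\int B\,dr$ is the mass average of $|\mathbf x+\ell\mathbf e|-|\mathbf x|$. On a shell of radius $r$, the mean of $|\mathbf x+\ell\mathbf e|$ is $r_>+r_<^2/(3r_>)$, where $r_>$ and $r_<$ are the larger and smaller of $r$ and $\ell$. Integration with the weight $3r^2/b^3$ gives (19). ∎

## 7. A bound valid for all distributions of creep times

### 7.1 Expression of the bound

A globular cluster can have the mass of a dwarf galaxy and be much smaller. It then plays the role of the point mass in Theorem 2, except when $\ell$ is below its size. Those shorter lengths are covered by a denser cluster and by a single star.

We use the three homogeneous spheres of Table 1. The field $g_e=1.5\times10^{-12}$ m/s² is that of the visible Milky Way at about 75 kpc. The cluster values are rounded and are chosen to resemble NGC 1851 and NGC 2419 (see the catalogue **[12]**).

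| Body | Mass ($M_\odot$) | Radius $b$ | External field | Mean deceleration |
|---|---|---|---|---|
| Halo star | 0.8 | $R_\odot$ | $g_e$ | $a_s$ |
| Compact cluster | $3\times10^5$ | 4 pc | $20g_e$ | $a_c$ |
| Remote cluster | $8\times10^5$ | 32 pc | $g_e$ | $a_r$ |

**Table 1: The three reference bodies**

**Theorem 3.** *Consider a spherical galaxy of mass at most $8\times10^5M_\odot$ in the external field $g_e$. Suppose its own field nowhere exceeds $g_e$. Let it and the three bodies have the same speed $v$. Let $\Gamma_{\rm slow}$ be the part of its averaged dark acceleration due to all elements with $v\tau>1$ au. Then, at every radius,*

$$\boxed{\ \Gamma_{\rm slow}(R)\le4a_s+4a_c+a_r\ } \tag{20}$$

*Proof.* By Lemma 2, every element contributes a nonnegative amount to the right side. The total load in the galaxy is at most $2g_e$, so only thresholds $\theta<2g_e$ contribute to the left side.

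Fix such an element with $\ell>1$ au. Call its contributions per unit weight $\kappa$, $\alpha_s$, $\alpha_c$ and $\alpha_r$. We must show that $\kappa\le4\alpha_s+4\alpha_c+\alpha_r$. All lengths below are in parsecs.

The galaxy satisfies (10) with the mass of the remote cluster, and it has the same external field. Let $h_r$ be the function $h$ of that cluster. Then (13) gives

$$\kappa\le\frac1\ell\int_0^\ell h_r\,dr\le1. \tag{21}$$

By (16), $w\ge\beta$ on $R_\odot\le r\le0.157$ for the star, and on $2\le r\le21.5$ for the compact cluster. Since $2R_\odot<0.01$ au, inequality (18) gives

$$\alpha_s\ge\min(0.95,\ 0.149/\ell).$$

For the compact cluster and $\ell\le17$, the function $B$ vanishes beyond $r=21$. The range $r<2$ contributes nothing to $\int B\,dr$ if $\ell\le2$. In every case it contributes at most $\int_0^2(r^3/64)\,dr=1/16$. For $\ell\le4$, equation (19) also gives $\beta\int B\,dr\ge0.108\,\ell^2$.

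We distinguish six ranges.

1) For $\ell\le0.157$, we have $\alpha_s>1/4$.

2) For $0.157\le\ell\le2$,
$$\alpha_s+\alpha_c\ge\frac{0.149}{\ell}+0.108\,\ell\ge2\sqrt{0.149\times0.108}>\frac14.$$

3) For $2\le\ell\le4$, we subtract $\beta/(16\ell)$ and obtain
$$\alpha_s+\alpha_c\ge\frac{0.088}{\ell}+0.108\,\ell\ge0.26.$$

4) For $4\le\ell\le17$,
$$\alpha_c\ge\beta\Big(1-\frac{49}{16\ell}+\frac{16}{5\ell^2}\Big)\ge0.41,$$
since the bracket increases on this range.

5) For $17\le\ell\le67$, inequality (18) gives
$$\alpha_c\ge\frac{\beta\min(\ell-8,\ 17.5)}{\ell}>\frac14.$$

In these five ranges $4\alpha_s+4\alpha_c\ge1\ge\kappa$.

6) For $\ell\ge67$, inequality (18) gives $4\ell\alpha_c\ge70\beta>67$. Since $h_r\le1$, (18) and (21) also give
$$\ell\alpha_r\ge\int_0^\ell h_r\,dr-64\ge\ell\kappa-64.$$
Hence $4\alpha_c+\alpha_r\ge\kappa$.

Integration with respect to $m$ gives (20). ∎

### 7.2 Numerical application to Draco

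Wolf et al. **[13]** give for Draco a distance of 76 kpc and a luminosity of $2.2\times10^5L_\odot$. Its velocity dispersion is $\sigma=10.1$ km/s and its half-light radius is $r_{1/2}=291$ pc (220 pc in projection). Their mass estimator gives the total acceleration $3\sigma^2/r_{1/2}=3.4\times10^{-11}$ m/s².

A Plummer sphere of this size and of mass $8\times10^5M_\odot$ has a Newtonian field of at most $9\times10^{-13}$ m/s². The conditions of Theorem 3 on mass and field are therefore met. The dark acceleration is about $3.3\times10^{-11}$ m/s², which we take as representative of the angular average.

If the elements with $v\tau>1$ au supply this acceleration, (20) requires

$$\max(a_s,a_c,a_r)\ge3.6\times10^{-12}\ {\rm m/s^2}\approx114\ \text{km/s per Gyr}. \tag{22}$$

Halo stars and globular clusters are more than 10 Gyr old. Following the criterion of **[8]**, we ask that their energy-loss time $v/2a$ exceed 10 Gyr. Table 2 gives the outcome for two natural rest frames.

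| Rest frame of the medium | Speed $v$ | 1 au$/v$ | Loss time implied by (22) | Largest share of Draco's dark acceleration allowed |
|---|---|---|---|---|
| Microwave background | 550 km/s | 3 days | at most 2.4 Gyr | 24% |
| Milky Way | 200 km/s | 9 days | at most 0.9 Gyr | 9% |

**Table 2: Limits valid for every positive creep spectrum**

### 7.3 The response faster than a few days

The remaining response is instantaneous on galactic time scales, so it amounts to a static modification of gravity. If the elastic response $g\varphi(0,g)$ is also nonnegative and nondecreasing, the planets bound it. We count it as elements with $\ell=0$.

First, every element gives $\Gamma\ge0$ around a spherical body. Its potential, averaged over spheres, is the convolution of the nondecreasing radial function $W$ with the nonincreasing radial density $\mathbf 1_{r<\ell}/(4\pi\ell r^2)$. Decompose $-W$, up to a constant, and this density into indicators of balls. The overlap of two balls decreases with their separation, so the averaged potential is nondecreasing in $R$.

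Second, take an element with $\ell\le1$ au and $\theta<2g_e$, and consider Saturn's distance from the Sun, 9.5 au. Equation (15) and the angle estimate in Theorem 2 give $\Gamma\ge0.99$ per unit weight. In Draco the same element gives at most 1.

Planetary ephemerides limit a spherical dark mass inside Saturn's orbit to $1.7\times10^{-10}M_\odot$ **[14]**, that is, $\Gamma\lesssim1.1\times10^{-14}$ m/s². Applied to the spherical average, this leaves the fast response about 3000 times too weak for Draco.

## 8. The load-independent coefficient: Bullet Cluster and GPS

When $\varphi=\varphi(t)$, we recover the linear memory of **[6]**. By (1) and (2), a point mass leaves a dark mass $M\varphi'(s)\,ds$ at the place it occupied a time $s$ earlier. The total mass within a distance $R$ is exactly

$$M\,\big[1+\varphi(R/v)\big]. \tag{23}$$

In this model the estimates of **[1]** refer to very different times. These are about $10^8$ years for the Bullet Cluster (300 kpc at 3000 km/s) and about one minute for the GPS orbit at 370 km/s. Older creep lies outside that orbit.

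The Sun tests the intermediate times. Its former images at $s>2R_\odot/v$ attract it like point masses, and the closer images also brake it. The argument for (8) then bounds $\varphi$ by the Sun's deceleration $a_\odot$:

$$\varphi(t)-\varphi(2R_\odot/v)\le\frac{a_\odot v^2t^2}{GM_\odot}. \tag{24}$$

**Numerical application.** Gaia measures an acceleration of the Solar System of $(2.32\pm0.16)\times10^{-10}$ m/s², in agreement with the Galactic attraction **[15]**. We take $a_\odot\le10^{-10}$ m/s² and $v=370$ km/s, for which $2R_\odot/v$ is about one hour. After this first hour, $\varphi$ grows by less than $8\times10^{-10}$ in a day and by less than $1.1\times10^{-4}$ in a year.

## 9. Discussion of the results

Theorem 2 explains why adjusting the creep time does not help. Slower creep brakes the bodies less, but the ceiling on the dark acceleration falls with the braking.

The three theorems are exact within their hypotheses. These hypotheses leave out a medium that flows with the galaxies, a medium with inertia, and creep driven by the total field. They also leave out laws that are not of the single-integral form (1). Static MOND with a rapid return to Newton's law produces no creep and is not constrained here.

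Table 2 is an application to model bodies and is less secure than the theorems. It assumes straight motion, a common speed, smooth mass distributions and an angular average. The 10 Gyr criterion is an order-of-magnitude test, not a statistical limit. Bound (22) would no longer conflict with it if the Galaxy moved through the medium faster than about 2300 km/s.

The margin in Table 2, a factor of 4 to 11, is set by the least favourable creep length, $v\tau\approx1$ pc. For a spectrum confined to $1\text{ au}<v\tau<0.15$ pc, the star alone is braked at 95% or more of Draco's dark acceleration. The margin then exceeds 30. Tidal streams respond to small differences of acceleration between a body and its stripped stars **[16]**, so they could tighten the limits on $a_c$ and $a_r$.

## 10. Conclusion

The creep coefficient of space can be constrained without using the mass discrepancy it is meant to explain. The braking of a moving mass bounds it through (8) and obeys the sum rule (7). For every positive creep spectrum, this braking is at least the dark acceleration that creep produces in a spherical galaxy of the same mass and speed, with optimal constant.

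In our galactic example, creep over cosmic time supplies less than 4% of the required acceleration. For an arbitrary mixture of creep times, under the assumptions of Section 7, the survival of halo stars and globular clusters limits creep to about a quarter of the dark acceleration of Draco.
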